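\documentclass[12pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{hypothesis}[equation]{Hypothesis}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\newcommand{\Field}{{\FF_2}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HF}{\mathit{HF}}
\newcommand{\ECF}{\widetilde{\CF}{}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\cC}{\mathcal C}
\newcommand{\oR}{\overline{\mathcal R}{}}
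\newcommand{\sss}{\mathfrak s}
\newcommand{\bp}{\mathbf p}
\newcommand{\ba}{\mathbf a}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}
\title[Equivariant Floer cohomology and non-equivariant isotopies]{Invariance of equivariant Floer cohomology under non-equivariant isotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hendricks, Lipshitz, and Sarkar associated a complex over $\Field[G]$ to two Lagrangians preserved by a finite group $G$, and proved its invariance under Hamiltonian isotopies through invariant Lagrangians. We show that, under the same hypotheses, the isotopies can be arbitrary. This comes from a construction which works for any discrete group and only requires the group to preserve the Hamiltonian isotopy classes of the Lagrangians. For exact graded Lagrangians we work over any principal ideal domain and replace isotopy by isomorphism in the Fukaya category, at the cost of a character. As an application, we compare the fixed sets of Hamiltonian isotopic invariant Lagrangians and bound the number of their common points from below. Examples in quadrics show that these results fail for monotone Lagrangians.
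\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let a finite group $G$ act on a manifold, and let $L$ and $L'$ be invariant submanifolds. An isotopy from $L$ to $L'$ through invariant submanifolds identifies their Borel cohomologies $H^*_G(L)$ and $H^*_G(L')$. An arbitrary isotopy does not. For instance, the half turn of $S^2$ acts freely on the equator, and acts with two fixed points on a great circle through the poles.

Seidel--Smith~\cite{SS} constructed an analogue of Borel cohomology for two Lagrangians $L_0,L_1\subset M$ preserved by a symplectic involution. Hendricks--Lipshitz--Sarkar~\cite{HLS} gave a construction for every finite group $G$ which needs no equivariant transversality. Its input includes an invariant set $\eta$ of homotopy classes of paths from $L_0$ to $L_1$. Apart from convexity at infinity, the hypothesis is that loops of paths in these classes have zero area and zero Maslov index. Its output is the \emph{freed Floer complex} $\ECF(L_0,L_1;\eta)$, a chain complex over $\Field[G]$. They proved that the quasi-isomorphism type of this complex is unchanged by Hamiltonian isotopies through invariant Lagrangians~\cite[Theorem 1.1 and Proposition 3.28]{HLS}.

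They also treated a non-equivariant isotopy from $L_0$ to an invariant Lagrangian $L_0'$, under three further assumptions~\cite[Propositions 3.25 and 3.29]{HLS}. The isotopy must carry $\eta$ to an invariant set; some invariant almost complex structure must be regular for strips of index at most $1$ between $L_0$ and $L_0'$; and the isomorphism between $L_0$ and $L_0'$ must be represented by a $G$-fixed Floer cycle. Our main result is that none of these assumptions is needed.

\begin{theorem}\label{thm:main}
Let $M$, $L_0$, $L_1$, $\eta$ and the finite group $G$ satisfy \cite[Hypothesis 3.2]{HLS}, as recalled in Section~\ref{sec:hyp}. Let $L_0'$ and $L_1'$ be $G$-invariant Lagrangians obtained from $L_0$ and $L_1$ by arbitrary compactly supported Hamiltonian isotopies, with both pairs transverse. Then the set $\eta'$ obtained from $\eta$ is independent of the isotopies and is $G$-invariant, and
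\[
\ECF(L_0,L_1;\eta)\simeq\ECF(L_0',L_1';\eta')
\]
as complexes over $\Field[G]$. In particular, the equivariant Floer cohomology, as an $H^*(G)$-module, and the spectral sequence converging to it depend only on the non-equivariant Hamiltonian isotopy classes of $L_0$ and $L_1$.
\end{theorem}

By \cite[Proposition 4.3]{HLS}, this applies to Seidel--Smith's complex under the same hypotheses. We deduce Theorem~\ref{thm:main} from a construction in which the Lagrangians need not be invariant and the group need not be finite.

\begin{theorem}\label{thm:general}
Let $G$ be any discrete group of symplectomorphisms of $M$, or more generally any group acting by symplectomorphisms. Suppose that $G$ preserves the Hamiltonian isotopy classes of connected Lagrangians $L_0$ and $L_1$ and a class $\sss$ of paths between them, as in Hypothesis~\ref{hyp}. Then there is a cochain complex $C_G(L_0,L_1;\sss)$ over $\Field[G]$, well-defined up to quasi-isomorphism and an overall shift, with the following properties.
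\begin{enumerate}
\item Over $\Field$, it is quasi-isomorphic to the Floer complex $\CF^*(L_0,L_1;\sss)$.
\item It is invariant under all compactly supported Hamiltonian isotopies of $L_0$ and $L_1$, and is compatible with restriction to subgroups.
\item If $G$ is finite and preserves $L_0$ and $L_1$, it is quasi-isomorphic over $\Field[G]$ to the dual $\ECF^*(L_0,L_1;\sss)$ of the freed Floer complex.
\end{enumerate}
\end{theorem}

Groups of odd order call for other coefficients. Suppose that $M$ is exact, convex at infinity and graded, compatibly with the action of a finite group $G$. A \emph{$G$-brane} is a closed, connected, exact, graded, invariant Lagrangian with an equivariant Pin structure; see Section~\ref{sec:coeff}. In this setting no isotopy is required.

\begin{theorem}\label{thm:coeff}
Let $R$ be a principal ideal domain and let $L_0,L_1,L_0',L_1'$ be $G$-branes. Suppose that $L_i$ is isomorphic to $L_i'$ in the ordinary Fukaya category of $M$ over $R$, for $i=0,1$. Then there is a character $\chi\colon G\to R^\times$ such that
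\[
\ECF^*(L_0',L_1';R)\simeq\ECF^*(L_0,L_1;R)\otimes\chi
\]
over $R[G]$. If $2=0$ in $R$, the Pin structures can be omitted.
\end{theorem}

The character is trivial if $R=\Field$, or if $R=\FF_p$ and $G$ is a $p$-group.

A non-equivariant isotopy does not restrict to an isotopy of the fixed sets $L^g$, for $g\in G$. Nevertheless, the fixed sets have equal total Betti numbers and satisfy the Arnold--Floer inequality.

\begin{corollary}\label{cor:fixed}
Let a finite group $G$ act on $M$ as in Condition~\ref{H1}. Let $L$ and $L'$ be closed, connected, invariant Lagrangians which are Hamiltonian isotopic, and suppose that area and Maslov index vanish on $\pi_2(M,L)$.
\begin{enumerate}
\item The singular cochain complexes $C^*(L;\Field)$ and $C^*(L';\Field)$ are quasi-isomorphic over $\Field[G]$.
\item If $g\in G$ has order $p=2$, then $\dim H^*(L^g;\FF_p)=\dim H^*((L')^g;\FF_p)$. If $L$ and $L'$ are also transverse, then
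\[
\#\bigl(L^g\cap(L')^g\bigr)\geq\dim H^*(L^g;\FF_p).
\]
\item If $M$ and $G$ are as in Theorem~\ref{thm:coeff}, and $L$ is exact and admits a grading and a Pin structure, then {\rm(2)} holds for every prime $p$. In particular, $G$ acts freely on $L$ if and only if it acts freely on $L'$.
\end{enumerate}
\end{corollary}

Nothing is assumed here about the normal bundles of the fixed sets, and the proof does not use the Floer-theoretic localization theorems of \cite{SS,Large,BLM,AHM}.

The vanishing of area and Maslov index cannot be relaxed to monotonicity, even for spheres of large minimal Maslov number.

\begin{proposition}\label{prop:quadric}
For each $n\geq2$, the complex quadric of dimension $n$ has a symplectic involution $\tau$ and invariant monotone Lagrangian spheres $L_0,L_0',L_1$ of minimal Maslov number $2n$ with the following properties. The spheres $L_0$ and $L_0'$ are Hamiltonian isotopic, and $\tau$ acts freely on $L_0$ but not on $L_0'$. The equivariant Floer cohomology of $(L_0,L_1)$ is $\Field$, and that of $(L_0',L_1)$ is free of rank two over $H^*(\ZZ/2)=\Field[\theta]$.
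\end{proposition}

The proofs of the three theorems rest on one observation. Two isotopic Lagrangians have no Floer cohomology in negative degrees, and have a unique non-zero class in degree zero. So, although the space of Lagrangians in an isotopy class may be complicated, the non-positive truncation of the $A_\infty$-category they span is that of a contractible groupoid. We take the homotopy colimit of Floer complexes over this truncation. To compare the result with the freed Floer complex, we realize the latter as a morphism complex in an $A_\infty$-category on which $G$ acts strictly.

\textbf{Additional context.} Equivariant Lagrangian Floer cohomology has also been constructed by Cho--Hong~\cite{CH}, Bao--Honda~\cite{BH}, Hendricks--Lipshitz--Sarkar~\cite{HLS2} and Sampietro Christ~\cite{SC}, among others. Their invariance theorems concern equivariant isotopies. Some of these constructions apply to Lie groups with their topology, which we do not consider. The closest results to Theorem~\ref{thm:main} that we know are the conditional ones quoted above.

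Several ideas below are borrowed. That objects without negative self-extensions can be glued goes back to Beilinson--Bernstein--Deligne~\cite[Section 3.2]{BBD}. The corresponding obstruction theory for equivariant objects in $A_\infty$-categories appears in work of Seidel~\cite{SeiLec}; see also Auroux--Smith~\cite{AS}. A similar degree argument is used by Manolescu--Ozsv\'ath~\cite{MO} to fill hypercubes of Heegaard diagrams. Making a group act strictly on a Fukaya category by making it act freely on objects is due to Seidel~\cite[Section 8b]{SeiQ}; see also Sheridan~\cite{She}. Directed categories indexed by posets of push-offs are used by Ganatra--Pardon--Shende~\cite{GPS}, following Abouzaid--Seidel. What we add is a version of this circle of ideas under the hypotheses of \cite{HLS}, where $M$ need be neither exact nor graded, the comparison with the freed Floer complex, and the consequences stated above.

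\textbf{Organization.} Section~\ref{sec:algebra} contains the homological algebra. In Section~\ref{sec:construction} we construct $C_G(L_0,L_1;\sss)$ and prove its invariance. In Section~\ref{sec:compare} we compare it with the freed Floer complex and finish the proofs of the three theorems. Section~\ref{sec:applications} proves Corollary~\ref{cor:fixed} and Proposition~\ref{prop:quadric}, and describes what remains open.

Coefficients are in $\Field$ unless another ring is named.

\section{Background on equivariant cohomology and bar complexes}\label{sec:algebra}

Two complexes over $\Field[G]$ are \emph{quasi-isomorphic}, written $\simeq$, if a zigzag of equivariant quasi-isomorphisms joins them. A cochain complex $C$ over $\Field[G]$ with bounded cohomology has equivariant cohomology $H^*(G;C)=\Ext_{\Field[G]}(\Field,C)$, and there is a spectral sequence $H^*(G;H^*(C))\Rightarrow H^*(G;C)$. Both depend only on the quasi-isomorphism type of $C$. The equivariant cohomology of a chain complex is that of its dual.

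For an infinite set $T\subset\RR$ and a non-empty set $X$, let $E(T,X)$ be $T\times X$ with the partial order
\[
(t,x)<(t',x')\iff t>t'.
\]
Its nerve is contractible: a finite subcomplex lies in the star of any vertex whose first coordinate it does not use. We will use such posets through the following lemma.

\begin{lemma}\label{lem:filt}
Let $Y$ be a contractible CW complex. Let $C$ be a complex with an exhaustive filtration $0\subset C_{\leq0}\subset C_{\leq1}\subset\cdots$, where $C_{\leq 0}=\bigoplus_vC_v$ is a sum over the vertices of $Y$. Suppose that the $E^1$-page is the cellular chain complex of $Y$ with coefficients in a local system whose stalk at $v$ is $H(C_v)$. Then each inclusion $C_v\to C$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The local system is constant. So $E^2$ is concentrated in filtration zero, and $H(C_v)$ maps isomorphically onto it. The spectral sequence converges because the filtration is exhaustive and bounded below.
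\end{proof}

A \emph{chain} in a poset $P$ is a sequence $\bp=(p_0<\dots<p_d)$ with $d\geq1$. A \emph{directed $A_\infty$-category} on $P$ consists of graded vector spaces $\cA(p,q)$ for $p<q$ and, for each chain, a map
\[
\mu^d\colon\cA(p_0,p_1)\otimes\dots\otimes\cA(p_{d-1},p_d)\to\cA(p_0,p_d)
\]
of degree $2-d$, subject to the $A_\infty$-relations. A \emph{strict action} of $G$ is an action on $P$ together with degree-preserving maps $g\colon\cA(p,q)\to\cA(gp,gq)$ which obey the group law and commute with every $\mu^d$.

\begin{definition}\label{def:rigid}
Let $P=P_0\amalg P_1$, where $P_0$ and $P_1$ are $G$-posets with contractible nerves and every element of $P_0$ precedes every element of $P_1$. Call a pair in $P_0\times P_1$ \emph{mixed}. A directed $A_\infty$-category $\cA$ on $P$ with a strict $G$-action is \emph{rigid} if the following hold.
\begin{enumerate}[label={\rm(R-\arabic*)}]
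\item\label{R1} For $p<q$ in the same $P_i$, the group $H^k\cA(p,q)$ is zero for $k<0$, and $H^0\cA(p,q)$ has a unique non-zero element $u_{pq}$.
\item\label{R2} For $p<q<r$ in the same $P_i$, we have $u_{pq}\cdot u_{qr}=u_{pr}$.
\item\label{R3} For $p'<p$ in $P_0$ and $q<q'$ in $P_1$, multiplication by $u_{p'p}$ and by $u_{qq'}$ gives isomorphisms from $H^*\cA(p,q)$ to $H^*\cA(p',q)$ and to $H^*\cA(p,q')$.
\end{enumerate}
\end{definition}

Let $\cA$ be rigid. For $p<q$ in the same $P_i$, let $\cT(p,q)\subset\cA(p,q)$ be spanned by the elements of negative degree and the cocycles of degree zero. Define $\epsilon\colon\cT(p,q)\to\Field$ by taking the cohomology class of the degree zero part. By \ref{R1}, $\epsilon$ is a quasi-isomorphism. The spaces $\cT(p,q)$ are closed under all $\mu^d$, since a product of cocycles is a cocycle and $\mu^d$ has negative degree for $d\geq3$. By \ref{R2} and for degree reasons, on these spaces
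\begin{equation}\label{eq:aug}
\epsilon\circ\mu^2=\epsilon\otimes\epsilon,\qquad\epsilon\circ\mu^d=0\quad(d\neq2).
\end{equation}

The \emph{bar complex} of $\cA$ is
\begin{multline*}
B(\cA)=\bigoplus\cT(p_k,p_{k-1})\otimes\dots\otimes\cT(p_1,p_0)\otimes\cA(p_0,q_0)\\
\otimes\cT(q_0,q_1)\otimes\dots\otimes\cT(q_{l-1},q_l).
\end{multline*}
The sum is over $k,l\geq0$ and sequences $p_k<\dots<p_0$ in $P_0$ and $q_0<\dots<q_l$ in $P_1$. Degrees in a summand are lowered by $k+l$. The differential is the sum of all ways of applying some $\mu^d$ to consecutive factors, of $\epsilon$ applied to the first factor if $k>0$, and of $\epsilon$ applied to the last factor if $l>0$. It squares to zero by the $A_\infty$-relations and Formula~\eqref{eq:aug}. By the uniqueness in \ref{R1}, $\epsilon$ is $G$-invariant. So $B(\cA)$ is a complex over $\Field[G]$.

\begin{lemma}\label{lem:bar}
For every mixed pair $(p,q)$, the inclusion $\cA(p,q)\to B(\cA)$ is a quasi-isomorphism. If $\cA'$ is the restriction of $\cA$ to invariant subposets $P_i'\subset P_i$ with contractible nerves, then $B(\cA')\to B(\cA)$ is a quasi-isomorphism over $\Field[G]$.
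\end{lemma}
\begin{proof}
Filter by $k+l$. The summands of $B(\cA)$ are indexed by the cells of the product of the nerves of $P_0$ and $P_1$. The differential on $E^0$ is given by $\mu^1$, so by \ref{R1} each summand contributes $H^*\cA(p_0,q_0)$ to $E^1$.

The differential on $E^1$ comes from $\mu^2$ and $\epsilon$, and is the sum over all ways of omitting one $p_j$ (if $k>0$) or one $q_j$ (if $l>0$). For $j>0$ it acts by the identity on $H^*\cA(p_0,q_0)$, by \ref{R2}. For $j=0$ it acts by multiplication by $u_{p_1p_0}$ or $u_{q_0q_1}$. By associativity, \ref{R2} and \ref{R3}, these multiplications define a local system. Lemma~\ref{lem:filt} now gives the first statement. The second follows by applying the first to a mixed pair in $P_0'\times P_1'$.
\end{proof}

\section{The equivariant Floer complex via non-invariant Lagrangians}\label{sec:construction}

\subsection{Hypotheses}\label{sec:hyp}
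From now on, \emph{isotopy} means compactly supported Hamiltonian isotopy. Given isotopies of $L_0$ and $L_1$, dragging endpoints \emph{transports} a homotopy class of paths from $L_0$ to $L_1$ to one between the new Lagrangians.

\begin{hypothesis}\label{hyp}\leavevmode
\begin{enumerate}[label={\rm(H-\arabic*)}]
\item\label{H1} The manifold $(M,\omega)$ is connected, and is closed or convex at infinity. In the second case, we fix a compatible almost complex structure $J_\infty$ and an exhausting $J_\infty$-plurisubharmonic function $r$ outside a compact set. Each $L_i$ is closed or conical at infinity. If one of them is non-compact, then the end of $M$ is a half symplectization with radial coordinate $r$, $J_\infty$ is of contact type, and $L_0\cap L_1$ is compact. The group $G$ acts by symplectomorphisms, each preserving $r$ and $J_\infty$ outside a compact set.
\item\label{H2} The class $\sss$ is a homotopy class of paths from $L_0$ to $L_1$ in which every loop of paths has zero area and zero Maslov index.
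\item\label{H3} The $L_i$ are connected. For each $g\in G$, the Lagrangian $gL_i$ is isotopic to $L_i$, and the transport of $\sss$ to $(gL_0,gL_1)$ is $g\sss$.
\end{enumerate}
\end{hypothesis}

Hypothesis 3.2 of \cite{HLS} is that \ref{H1} holds and that $G$ is finite and preserves $L_0$, $L_1$, and a set $\eta$ of classes satisfying \ref{H2}. The compatibility of the action with the structure at infinity is not spelled out there. We read it as part of the hypothesis, since the maximum principle must hold for an invariant class of almost complex structures.

If $\HF^*(L_0,L_1;\sss)=0$, then Theorem~\ref{thm:general} holds with $C_G=0$. So, while proving that theorem, we assume that this group is non-zero.

\subsection{Homotopy classes and gradings}\label{sec:classes}
Let $\wt M$ be the universal cover of $M$. A \emph{lift} of a Lagrangian is a component of its preimage in $\wt M$. Homotopy classes of paths between two Lagrangians correspond to $\pi_1(M)$-orbits of pairs of lifts. Fix a pair $(\wt L_0,\wt L_1)$ representing $\sss$. An isotopy $\phi_t$ lifts to an isotopy $\wt\phi_t$ of $\wt M$ which starts at the identity and commutes with deck transformations.

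\begin{lemma}\label{lem:transport}
Assume \ref{H1} and \ref{H2}. If $\phi_t$ is an isotopy from $L_i$ to $K$, then the lift $\wt\phi_1(\wt L_i)$ of $K$ does not depend on $\phi_t$. Consequently, the transport of $\sss$ is independent of the isotopies and commutes with the action of $G$.
\end{lemma}
\begin{proof}
Let $L$ be the component of $L_i$ covered by $\wt L_i$. Attaching a disk to a constant loop of paths in $\sss$ shows that area and Maslov index vanish on $\pi_2(M,L)$.

By composing one isotopy with the inverse of another, we reduce to showing that $\wt\phi_1(\wt L_i)=\wt L_i$ when $\phi_1(L_i)=L_i$. Both sides are lifts of $L_i$, so it is enough to show that they meet. If $L$ is non-compact, it has a point outside the support of the isotopy. If $L$ is closed, Floer's theorem~\cite{Floer88} gives a trajectory of the isotopy from $L$ to $L$ which is trivial in $\pi_1(M,L)$. In either case the lifts meet. The last assertion holds because $g\phi_tg^{-1}$ is again an isotopy.
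\end{proof}

Now assume Hypothesis~\ref{hyp}. A \emph{system} consists of non-empty free $G$-sets $X_0$ and $X_1$ and an equivariant assignment $x\mapsto(K_x,h_x)$. Here, for $x\in X_i$, $K_x$ is a Lagrangian isotopic to $L_i$. The function $h_x\colon M\to\RR$ is zero if $L_i$ is closed, and equals $r$ outside a compact set otherwise. Systems exist: take $X_i=G$, $K_g=gL_i$, and the translates of one function.

The functions $h_x$ serve only to separate conical ends. Our sign convention is that $r$ generates the Reeb flow. Choose $\varepsilon>0$ so that the union of the Legendrian ends of $L_0$ and $L_1$ has no Reeb chord of length less than $2\varepsilon$. Put
\[
P_0=E((-\varepsilon,0),X_0),\qquad P_1=E((0,\varepsilon),X_1),\qquad P=P_0\amalg P_1,
\]
with $P_0$ preceding $P_1$. For $p=(t,x)$, let $K_p$ be the image of $K_x$ under the time $t$ flow of $h_x$. Then $K_{gp}=gK_p$, and $K_p\cap K_q$ is compact whenever $p<q$.

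For $p\in P_i$, carry $\wt L_i$ along an isotopy to $K_x$ and then along the flow of $h_x$. This gives a lift $\wt K_p$, which is well-defined by Lemma~\ref{lem:transport}. For $p<q$, let $\eta_{pq}$ be the class of paths represented by $(\wt K_p,\wt K_q)$.

By the relative Hurewicz theorem, $\pi_2(\wt M,\wt K_p)\to H_2(\wt M,\wt K_p)$ is onto. So area and Maslov index vanish on the latter group. It follows that $\wt M$ is exact with $2c_1=0$, and that each $\wt K_p$ is exact and admits a grading. Choose primitives. Grade $\wt L_0$ and $\wt L_1$, and grade $\wt K_p$ by following some isotopy as above.

\begin{lemma}\label{lem:classes}
\leavevmode
\begin{enumerate}
\item We have $g\eta_{pq}=\eta_{gp,gq}$ for all $g\in G$.
\item Consider a polygon with boundary on $K_{p_0},\dots,K_{p_d}$, where $p_0<\dots<p_d$, whose inputs lie in the classes $\eta_{p_{j-1}p_j}$. It lifts to a polygon with boundary on $\wt K_{p_0},\dots,\wt K_{p_d}$. In particular, its output lies in $\eta_{p_0p_d}$.
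\item All lifts running from $\wt K_p$ to $\wt K_q$ of a non-degenerate Hamiltonian chord in $\eta_{pq}$ have the same action and the same degree.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{H3}, $g$ has a lift $\wt g$ which takes $\wt L_i$ to the transported lift of $gL_i$, for both values of $i$. Conjugating isotopies and flows by $g$ shows that $\wt g\wt K_p=\wt K_{gp}$. This proves (1).

The lifts $\wt K_p$ with $p\in P_i$ all have the same stabilizer in $\pi_1(M)$. So, if $p<q$ lie in the same $P_i$, a lift of a path in $\eta_{pq}$ starts on $\wt K_p$ if and only if it ends on $\wt K_q$. At most one input of the polygon belongs to a mixed pair. Lift the polygon so that this input, or any one input if there is none, joins the chosen lifts. Moving along the boundary in both directions from this input gives (2).

For (3), two such lifts are joined by a path of paths from $\wt K_p$ to $\wt K_q$. This projects to a loop in $\eta_{pq}$, whose area and Maslov index are the differences in action and degree. Dragging endpoints along Hamiltonian flows changes neither quantity. So we may assume that the loop lies in $\sss$, or in the class of constant paths from $L_i$ to itself. In the first case \ref{H2} applies. In the second, the loop can be based at a constant path, and then it is a disk with boundary on $L_i$.
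\end{proof}

We consider only chords in the classes $\eta_{pq}$. By the lemma, they have actions and degrees, and these determine the topological energy and the index of a polygon by the formulas of the exact graded case.

\subsection{Building the complex}\label{sec:build}
We use Floer data and perturbation data as in \cite[Sections 8--9]{SeiBook}. Hamiltonian terms are compactly supported and almost complex structures equal $J_\infty$ outside a compact set, uniformly in each family. Outputs are at negative ends. We write $\oR^{d+1}$ for the compactified moduli space of disks with $d$ inputs and one output.

All the moduli spaces below are compact up to breaking and degeneration of the domain. Indeed, Lemma~\ref{lem:classes} bounds the energy, there are no spheres or disks of positive area, and the maximum principle confines solutions to a compact set. (For conical boundary conditions, see \cite[Lemma 7.2]{AbSei}.)

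Let $\cC$ be an invariant set of chains which is closed under passing to subchains. A \emph{choice of data} on $\cC$ assigns a Floer datum to each pair in $\cC$, and a family of perturbation data over $\oR^{d+1}$ to each chain in $\cC$ with $d\geq2$. We require the assignment to be $G$-equivariant, regular, and consistent with gluing in the sense of \cite[Section 9i]{SeiBook}.

\begin{lemma}\label{lem:data}
Let $\cC'\subset\cC$ be two such sets of chains, and suppose that $G$ acts freely on $\cC\setminus\cC'$. Then every choice of data on $\cC'$ extends to $\cC$.
\end{lemma}
\begin{proof}
Use induction on $d$, and pick one chain in each orbit of $\cC\setminus\cC'$. If $d=1$, choose any regular Floer datum for it. If $d\geq2$, the boundary strata of $\oR^{d+1}$ involve only shorter subchains, so gluing defines a family near the boundary. Extend it over the interior, using the contractibility of the space of data on a fixed disk. Then make it regular by a perturbation in the thick parts which vanishes to infinite order at the boundary~\cite[Sections 9i and 9k]{SeiBook}.

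Define the data on the rest of the orbit by pushing forward. This is unambiguous because the stabilizer is trivial. Pushing forward preserves regularity and commutes with gluing, so the result is again regular and consistent.
\end{proof}

Since $G$ acts freely on $P$, there is a choice of data on all chains. Counting rigid polygons defines a directed $A_\infty$-category on $P$ with
\[
\cA(p,q)=\CF^*(K_p,K_q;\eta_{pq}).
\]

We will use the following standard, non-equivariant facts. Let $K$ be connected, with area and Maslov index vanishing on $\pi_2(M,K)$. Let $K^+$ be obtained from $K$ by an isotopy, together with a small positive Reeb push-off if $K$ is conical.
\begin{itemize}
\item In the class of paths traced by the isotopy, and with the transported grading, $\HF^*(K^+,K)\cong H^*(K)$. The \emph{continuation element} corresponds to $1$.
\item The product of continuation elements is the continuation element of the concatenated isotopy.
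\item Multiplication by the continuation element gives isomorphisms $\HF^*(K,N)\to\HF^*(K^+,N)$ and $\HF^*(N,K^+)\to\HF^*(N,K)$, provided that the end of $N$ is disjoint from the moving end.
\end{itemize}
See \cite{Floer88} and \cite[Section 8]{SeiBook} for closed Lagrangians, and \cite[Section 3]{GPS} for conical ones. Exactness enters those arguments only to bound energy and exclude bubbles, which we have done above.

\begin{proposition}\label{prop:rigid}
The group $G$ acts strictly on $\cA$, and $\cA$ is rigid.
\end{proposition}
\begin{proof}
If $p<q$ lie in the same $P_i$, then $K_p$ is obtained from $K_q$ in the way that $K^+$ is obtained from $K$, compatibly with lifts and gradings. So the three facts give \ref{R1}, \ref{R2} and \ref{R3}. The condition on the ends holds by the choice of $\varepsilon$.

By Lemma~\ref{lem:classes}(1) and the equivariance of the data, pushing chords forward gives isomorphisms $g\colon\cA(p,q)\to\cA(gp,gq)$. These obey the group law and commute with all $\mu^d$. They preserve differences of degrees, which are Maslov indices of strips, so each is homogeneous. Its source and target have isomorphic graded cohomology groups. If the pair is not mixed, both are $H^*(L_i)$. If it is mixed, this follows from \ref{R3} and the connectedness of the nerves. These groups are non-zero and finite-dimensional, so $g$ has degree zero.
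\end{proof}

\begin{definition}
The \emph{equivariant Floer complex} $C_G(L_0,L_1;\sss)$ is the bar complex $B(\cA)$.
\end{definition}

\subsection{Invariance}\label{sec:invariance}
\begin{proposition}\label{prop:invariance}
Up to quasi-isomorphism over $\Field[G]$ and an overall shift, $C_G(L_0,L_1;\sss)$ is independent of all choices. It has properties {\rm(1)} and {\rm(2)} of Theorem~\ref{thm:general}.
\end{proposition}
\begin{proof}
The gradings of the $\wt K_p$ are determined by those of $\wt L_0$ and $\wt L_1$, because continuation elements lie in the lowest non-zero degree. Changing the latter two gradings shifts $B(\cA)$.

Suppose we are given two systems, with choices of data. By Lemma~\ref{lem:bar}, we may shrink $\varepsilon$ until it is the same for both. Their disjoint union is a system, and by Lemma~\ref{lem:data} the two choices of data extend to it. By Lemma~\ref{lem:bar}, both bar complexes include quasi-isomorphically into the bar complex of the union.

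Property (1) is the first statement of Lemma~\ref{lem:bar}, together with the usual isotopy invariance of Floer cohomology. For (2), a system for $(L_0,L_1)$ is also a system for any isotopic pair, and by Lemma~\ref{lem:transport} the classes $\eta_{pq}$ are the same. Likewise, a system for $G$ is a system for each subgroup.
\end{proof}

\section{The equivariant Floer complex via invariant Lagrangians}\label{sec:compare}

In this section $G$ is finite and preserves $L_0$ and $L_1$.

\subsection{A brief review of the freed Floer complex}\label{sec:freed}
We recall the construction from \cite[Sections 3.3, 3.4 and 3.7]{HLS}. Let $Q$ be a non-empty free $G$-set, regarded as a category with exactly one morphism between any two objects. One chooses a generic, equivariant, homotopy coherent diagram $F$ on $Q$. It assigns to each $a\in Q$ a regular Floer datum $F(a)$ for $(L_0,L_1)$. To each string $\ba=(a_0,\dots,a_n)$ with $n\geq1$ it assigns a family $F(\ba)$ of possibly broken continuation data on the strip. These equal $F(a_0)$ near $-\infty$ and $F(a_n)$ near $+\infty$, and are parameterized by $(t_1,\dots,t_{n-1})\in[0,1]^{n-1}$. On the face $t_i=1$, the family is that of the string with $a_i$ omitted. On the face $t_i=0$, it is broken into $F(a_0,\dots,a_i)$ and $F(a_i,\dots,a_n)$.

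When $L_0$ and $L_1$ are transverse, all Hamiltonian terms in $F$ are taken to be zero. The arguments below also allow non-zero Hamiltonian terms, as are needed otherwise.

Counting rigid solutions for $F(\ba)$ gives a map $\Phi_{\ba}\colon\CF_*(F(a_0))\to\CF_*(F(a_n))$ of degree $n-1$. The freed Floer complex is spanned by pairs $(a_0,\dots,a_n;x)$, where $n\geq0$ and $x$ is a chord for $F(a_0)$. Such a pair has degree $|x|+n$, and is zero if two consecutive $a_i$ are equal. The differential is
\begin{equation}\label{eq:freed}
\begin{split}
\partial(a_0,\dots,a_n;x)={}&(a_0,\dots,a_n;\partial x)+\sum_{i=1}^n(a_0,\dots,\widehat{a_i},\dots,a_n;x)\\
&+\sum_{i=1}^n\bigl(a_i,\dots,a_n;\Phi_{a_0,\dots,a_i}(x)\bigr).
\end{split}
\end{equation}
Its quasi-isomorphism type does not depend on $F$~\cite[Proposition 3.28]{HLS}. So we may take $F$ to be smooth and consistent with gluing near the faces $t_i=0$.

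Take $Q=E(\ZZ,G)$. The strings in $\{0\}\times G$ span the standard model of the freed Floer complex. The strictly increasing strings span another invariant subcomplex, which we call $D$. Filter any of the three complexes by $n$. The $E^1$-page is the chain complex of a contractible nerve, with coefficients in the local system formed by the Floer homology groups and continuation maps. By Lemma~\ref{lem:filt}, the inclusion of $\CF_*(F(a))$ into each is a quasi-isomorphism. Hence the three complexes are quasi-isomorphic over $\Field[G]$, and the dual $D^*$ is a model for $\ECF^*(L_0,L_1;\sss)$.

\subsection{The comparison}\label{sec:comparison}
Assume Hypothesis~\ref{hyp}, and fix $P$ and $\cA$ as in Section~\ref{sec:build}. Adjoin a $G$-fixed minimum $\bot$ to $P_0$ and a $G$-fixed maximum $\top$ to $P_1$, and call the resulting poset $P^+$. Set $K_\bot=L_0$ and $K_\top=L_1$; these are push-offs at time $t=0$. Lemma~\ref{lem:classes} does not use freeness, so it holds for $P^+$, as does Lemma~\ref{lem:data}.

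The only chain in $P^+$ on which $G$ fails to act freely is $(\bot,\top)$, and this pair may have no invariant regular Floer datum. But its morphism complex is never an input to $\mu^d$ with $d\geq2$. This allows us to use $D^*$ in its place.

\begin{proposition}\label{prop:extend}
Let $Z$ be either $D^*$ or the Floer cochain complex of a $G$-invariant regular Floer datum for $(L_0,L_1;\sss)$. Then $\cA$ extends to a rigid directed $A_\infty$-category $\cA^+$ on $P^+$ with $\cA^+(\bot,\top)=Z$. Consequently, $Z\simeq C_G(L_0,L_1;\sss)$ over $\Field[G]$.
\end{proposition}
\begin{proof}
For an invariant datum, the extension exists by Lemma~\ref{lem:data}, and is rigid by the proof of Proposition~\ref{prop:rigid}. So let $Z=D^*$. By Lemma~\ref{lem:data}, we can extend the data to all chains which do not contain both $\bot$ and $\top$.

Let $\bp=(\bot<p_1<\dots<p_{d-1}<\top)$ be one of the remaining chains, with $d\geq2$. Let $\ba=(a_0<\dots<a_n)$ be a string in $Q$, with $n\geq0$. We construct a family $F(\bp;\ba)$ of perturbation data over $\oR^{d+1}\times[0,1]^n$. It agrees with the chosen Floer data on the inputs and with $F(a_0)$ far along the output. On the boundary it is prescribed as follows.
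\begin{enumerate}[label=(\alph*)]
\item Over a facet of $\oR^{d+1}$, the component containing the output is labeled by a subchain $\bp'$ from $\bot$ to $\top$, with at least three elements. It carries $F(\bp';\ba)$. The other component does not have both labels $\bot$ and $\top$, and carries the data already chosen.
\item On the face $t_i=1$, the family is $F(\bp;a_0,\dots,\widehat{a_i},\dots,a_n)$.
\item On the face $t_i=0$, it is $F(\bp;a_i,\dots,a_n)$, with the strip $F(a_0,\dots,a_i)$ attached at the output.
\end{enumerate}
These prescriptions agree at corners. Indeed, applying them in any order has the following effect. One omits the $a_i$ with $t_i=1$, and cuts the string at the $a_i$ with $t_i=0$. The last piece of the string is assigned to the disk component containing the output, and the other pieces are assigned to strips.

We proceed by induction on $d+n$. The boundary data have already been defined, and gluing extends them to a neighborhood of the boundary. We extend over the interior and perturb as in Lemma~\ref{lem:data}. The stabilizer of $(\bp;\ba)$ is trivial, so we can do this once in each orbit and push forward. The resulting families are equivariant and regular.

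For input chords $x_1,\dots,x_d$, define $\mu^d(x_1,\dots,x_d)\in D^*$ as follows. Its value on $(\ba;x)$ is the number of rigid solutions for $F(\bp;\ba)$ with these inputs and with output $x$. The moduli space has dimension
\[
|x|-\sum_j|x_j|+(d-2)+n,
\]
so $\mu^d$ has degree $2-d$.

Now consider such a moduli space of dimension one. Breaking at an input, and degeneration over a face of type (a), contribute the values on $(\ba;x)$ of the terms
\[
\mu^{d-j+1}\bigl(x_1,\dots,x_i,\mu^j(x_{i+1},\dots,x_{i+j}),x_{i+j+1},\dots,x_d\bigr),\qquad1\leq j<d.
\]
The other ends come from breaking at the output, from faces of type (b), and from faces of type (c). They contribute the values of $\mu^d(x_1,\dots,x_d)$ on the first, second and third terms of Formula~\eqref{eq:freed}, respectively. Their sum is the value of $\mu^1\mu^d(x_1,\dots,x_d)$ on $(\ba;x)$. The total number of ends is even, which is the $A_\infty$-relation for $\bp$. The other $A_\infty$-relations do not involve $D^*$.

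For any $a\in Q$, restriction $D^*\to\CF^*(F(a))$ is a quasi-isomorphism. Its composition with $\mu^2$ is the usual triangle product, for the datum $F(\bp;a)$. So the proof of Proposition~\ref{prop:rigid} applies again: the action preserves degrees, and $\cA^+$ is rigid.

Finally, for either choice of $Z$, the inclusions
\begin{equation}\label{eq:zigzag}
Z=\cA^+(\bot,\top)\longrightarrow B(\cA^+)\longleftarrow B(\cA)
\end{equation}
are equivariant, because $\bot$ and $\top$ are fixed. Both are quasi-isomorphisms by Lemma~\ref{lem:bar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Combine Propositions~\ref{prop:invariance} and~\ref{prop:extend}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:transport}, transport $\sss\mapsto\sss'$ is an equivariant bijection $\eta\to\eta'$ which is independent of the isotopies. It preserves \ref{H2}. This proves the statements about $\eta'$, and shows that $\sss$ and $\sss'$ have the same stabilizer $G_\sss$.

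The group $G$ permutes the summands $\ECF(L_0,L_1;\sss)$ of the freed Floer complex. So that complex is a direct sum, over the orbits in $\eta$, of complexes induced from the groups $G_\sss$. Induction is exact, so it suffices to compare the summands for $\sss$ and $\sss'$ over $\Field[G_\sss]$.

These summands are freed Floer complexes for the group $G_\sss$ and for the components of the Lagrangians joined by $\sss$ and $\sss'$. Those components satisfy Hypothesis~\ref{hyp}. By parts (2) and (3) of Theorem~\ref{thm:general}, the duals of the two summands are quasi-isomorphic, compatibly with their relative gradings. Dualizing again gives the result, since a complex with finite-dimensional homology is quasi-isomorphic to its double dual.
\end{proof}

\begin{remark}\label{rem:ungraded}
Only the complexes of non-mixed pairs are truncated, and Lemma~\ref{lem:filt} needs no grading. So the condition on the Maslov index in \ref{H2} can be weakened to its vanishing on $\pi_2(M,L_0)$ and $\pi_2(M,L_1)$. The same proofs then give Theorems~\ref{thm:main} and~\ref{thm:general} for ungraded differential modules.
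\end{remark}

\subsection{Other coefficients}\label{sec:coeff}
Let $M$ and $G$ satisfy \ref{H1}, with $G$ finite. Suppose that $\omega$ has an invariant primitive. Suppose also that the bundle of Lagrangian Grassmannians has a fiberwise universal cover to which the action lifts. A \emph{brane} is a closed, connected, exact Lagrangian with a grading and a Pin structure. A \emph{$G$-brane} is a brane with invariant underlying Lagrangian, together with a lift of the action to its Pin structure. Its grading is automatically invariant, since there is no non-zero homomorphism $G\to\ZZ$. In this setting we use all homotopy classes of paths.

Floer complexes over $R$ are sums of orientation lines of chords~\cite[Sections 11--12]{SeiBook}. These lines and an orientation of the parameter space orient each moduli space. The orientations are compatible with gluing and are natural under isomorphisms of branes. Thus the counts over all faces of a parameter space $\Pi$ form a chain map
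\[
C_*^{\mathrm{cell}}(\Pi)\otimes(\text{input complexes})\longrightarrow(\text{output complex}).
\]
The $A_\infty$-relations and Formula~\eqref{eq:freed} are given by the cellular boundary maps of associahedra and cubes. So, with Koszul signs, they define $\cA$, $\cA^+$ and the freed Floer cochain complex $\ECF^*(L_0,L_1;R)$ of two $G$-branes, with strict $G$-actions. (Equivariant brane data are used in the same way in \cite{HLS2}.) If $2=0$ in $R$, orientations are not needed.

\begin{proof}[Proof of Theorem~\ref{thm:coeff}]
Take $X_i=G\times\{L_i,L_i'\}$, and attach the brane $g_*K$ to $(g,K)$. Form $\cA$ on $P$ as before. All the branes indexed by $P_i$ are isomorphic to $L_i$. So, for $p<q$ in $P_i$, we have $H^*\cA(p,q)\cong H^*(L_i;R)$. This vanishes in negative degrees, and $H^0(p,q)=H^0\cA(p,q)$ is free of rank one and generated by an isomorphism. Thus Definition~\ref{def:rigid} holds, except that the generator is no longer unique. Since $R$ is a principal ideal domain, $\cT(p,q)$ is a finite complex of free modules, homotopy equivalent to $H^0(p,q)$.

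A \emph{weight} on $P_0$ is an equivariant family of free rank one modules $W_0(p)$, with associative, equivariant isomorphisms
\[
W_0(p)\otimes H^0(p,p')\to W_0(p').
\]
Weights $W_1$ on $P_1$ are defined symmetrically. Given weights, define $B(W_0,\cA,W_1)$ by tensoring each summand of the bar complex with $W_0(p_k)$ on the left and $W_1(q_l)$ on the right, and using these isomorphisms in place of $\epsilon$. The proof of Lemma~\ref{lem:bar} applies, with the local system $W_0(p)\otimes H^*\cA(p,q)\otimes W_1(q)$.

Extend $\cA$ to $\cA^+$ using $L_0$ and $L_1$, as in Proposition~\ref{prop:extend}. Composition makes
\[
W_0(\bot)=R,\quad W_0(p)=H^0(\bot,p),\qquad W_1(\top)=R,\quad W_1(q)=H^0(q,\top)
\]
into weights. The zigzag~\eqref{eq:zigzag} then shows that $\ECF^*(L_0,L_1;R)\simeq B(W_0,\cA,W_1)$. Extending the same category $\cA$ using $L_0'$ and $L_1'$ gives weights $W_i'$ with $\ECF^*(L_0',L_1';R)\simeq B(W_0',\cA,W_1')$.

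Now $\Hom(W_i,W_i')$ is an equivariant rank one local system on the contractible nerve of $P_i$. It is therefore constant, and $G$ acts on its global sections by a character $\chi_i$. So $W_i'\cong W_i\otimes\chi_i$, and the theorem holds with $\chi=\chi_0\chi_1$.
\end{proof}

As in Proposition~\ref{prop:extend}, either freed Floer complex in this proof may be replaced by the Floer complex of an invariant regular datum.

\section{Fixed sets of isotopic Lagrangians}\label{sec:applications}

\subsection{Rigidity of fixed sets}
We start by recovering ordinary Borel cohomology.

\begin{lemma}\label{lem:morse}
Let $G$ be finite. Let $L$ be closed, connected and invariant, with area and Maslov index vanishing on $\pi_2(M,L)$. Then $(L,L)$ has an invariant regular Floer datum whose chords are constant and whose cochain complex is quasi-isomorphic to $C^*(L;\Field)$ over $\Field[G]$. For a $G$-brane, the same holds over $R$.
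\end{lemma}
\begin{proof}
Bao--Lawson~\cite{BL} show that a closed manifold with a finite group action has an invariant Morse function $f$ and an invariant metric which satisfy the Morse--Smale condition. Moreover, the descending manifolds are the cells of a $G$-CW structure. So the Morse complex is equivariantly quasi-isomorphic to the singular complex.

For small $\delta>0$, Floer~\cite{Floer89} constructs a Floer datum on $T^*L$ from $\delta f$ and the metric. Its strips are regular and correspond to gradient lines. The construction is natural, so the datum is invariant. Transfer it to an invariant Weinstein neighborhood of $L$, cut off the Hamiltonian invariantly, and extend the almost complex structure invariantly. Strips in $M$ have energy $O(\delta)$, so for small $\delta$ they stay in the neighborhood, by the monotonicity lemma. Hence the Floer complex is the Morse complex. For a brane, the orientation line of a chord is naturally identified with that of the corresponding descending manifold, compatibly with the differentials~\cite[Sections 11--12]{SeiBook}.
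\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Let $\sss$ be the class of constant paths from $L$ to $L$. Loops in $\sss$ are represented by disks, so Hypothesis~\ref{hyp} holds. The transport of $\sss$ to $(L',L')$ is again the class of constant paths; let $\sss'$ be its transport to $(L,L')$. Propositions~\ref{prop:invariance} and~\ref{prop:extend} and Lemma~\ref{lem:morse} give
\begin{equation}\label{eq:three}
C^*(L)\simeq\ECF^*(L,L';\sss')\simeq C^*(L')
\end{equation}
over $\Field[G]$. This proves (1).

For (2), replace $G$ by $\langle g\rangle=\ZZ/p$. By the classical localization theorem~\cite{Borel}, for $k>\dim L$,
\[
\dim H^k(\ZZ/p;C^*(L;\FF_p))=\dim H^*(L^g;\FF_p).
\]
Together with Formula~\eqref{eq:three}, this gives the equality in (2).

Now suppose that $L$ and $L'$ are transverse, so that $F$ has no Hamiltonian terms. Every strip counted in Formula~\eqref{eq:freed} is then constant or has positive area. The element $g$ changes actions by a constant, which is zero since $g$ has finite order. So the action of $x$ defines a finite filtration of $\ECF(L,L';\sss')$ by invariant subcomplexes.

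Constant strips are regular and have index zero. So, on the associated graded complex, $\partial x=0$, the maps $\Phi_{a_0,a_1}$ are the identity, and the higher $\Phi_{\ba}$ vanish. That complex is therefore the tensor product of a free resolution of $\FF_p$ with the permutation module on the intersection points in the class $\sss'$. For large $k$, a free orbit contributes nothing to its equivariant cohomology in degree $k$, and a fixed point contributes dimension one. The long exact sequences of the filtration give
\[
\dim H^k\bigl(\ZZ/p;\ECF^*(L,L';\sss')\bigr)\leq\#\bigl(L^g\cap(L')^g\bigr),
\]
which proves (2).

For (3), let $G=\ZZ/p$ with $p$ odd. We first make $L$ into a $G$-brane; compare \cite{BLM}. The number of isomorphism classes of Pin structures on $L$ is a power of two, so $g$ fixes one of them, say $\beta$. The lifts of elements of $G$ to $\beta$ form an extension of $\ZZ/p$ by $\ZZ/2$, and this splits.

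Carry $\beta$ and the grading along the isotopy, and call the resulting Pin structure $\beta'$. In the Fukaya category over $\FF_p$,
\[
g_*(L',\beta')\cong g_*(L,\beta)\cong(L,\beta)\cong(L',\beta').
\]
The Floer cohomology between the outer two branes is $H^*(L';\xi)$, where $\xi$ is the local system with holonomy $\pm1$ measuring the difference between $\beta'$ and $g_*\beta'$~\cite[Section 12e]{SeiBook}. It is non-zero in degree zero, so $\xi$ is trivial. Hence $g$ fixes the class of $\beta'$, and $L'$ is also a $G$-brane.

Every character $\ZZ/p\to\FF_p^\times$ is trivial. So Theorem~\ref{thm:coeff} and Lemma~\ref{lem:morse} give Formula~\eqref{eq:three} over $\FF_p[G]$, with all classes of paths in the middle term. The proof of (2) now applies, since an element of odd order acts trivially on the orientation line of a fixed point. Finally, an action is free exactly when no element of prime order has a fixed point.
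\end{proof}

\subsection{Monotone counterexamples}
\begin{proof}[Proof of Proposition~\ref{prop:quadric}]
Identify the quadric $M=\{\sum z_j^2=0\}\subset\mathbb CP^{n+1}$ with the space of oriented planes in $\RR^{n+2}$. Its first Chern class is $n$ times the hyperplane class. For a unit vector $v$, let $\sigma_v$ be the reflection in $v^\perp$, which acts on $M$ by a holomorphic isometry. The planes containing $v$ form a sphere
\[
S_v=\{[v+iw]\mid w\perp v,\ |w|=1\}.
\]
It is the fixed set of the anti-symplectic involution $[z]\mapsto[\sigma_v\bar z]$, so it is Lagrangian. It is simply connected, and hence monotone with minimal Maslov number $2n$. The Hamiltonian action of $\mathit{SO}(n+2)$ shows that all the $S_v$ are isotopic.

Let $v\perp w$. Then $S_v\cap S_w$ consists of the two points $[v\pm iw]$. At the corresponding plane $V$, the tangent space of $M$ is $\Hom(V,V^\perp)$. The tangent spaces of the two spheres consist of the maps which kill $v$ and $w$, respectively. So the intersections are transverse. The reflection $\sigma_v$ preserves both spheres and exchanges the two points.

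Consider a non-constant holomorphic strip of index $m$ between the two points. Its concatenation with its image under $\sigma_v$ is a loop of paths of index $2m$ and positive area. Capping off with disks in $S_v$ and $S_w$ gives a sphere of positive area, so $2m\geq2n$. Similarly, a non-constant strip from a point to itself has index at least $2n$. So there are no non-constant strips of index at most $1$. The standard complex structure therefore satisfies the equivariant transversality condition of \cite[Hypothesis 4.1]{HLS}, and the Floer differential is zero.

Take orthonormal vectors $e_0,e_1,e_2$, and put
\[
\tau=\sigma_{e_0},\qquad L_0=S_{e_0},\qquad L_0'=S_{e_1},\qquad L_1=S_{e_2}.
\]
Then $\tau$ is the antipodal map on $L_0$ and a reflection on $L_0'$. It exchanges the points of $L_0\cap L_1$ and fixes those of $L_0'\cap L_1$. So the two Floer complexes are $\Field[\ZZ/2]$ and $\Field\oplus\Field$. Their equivariant cohomologies are $\Field$ and $\Field[\theta]\oplus\Field[\theta]$.
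\end{proof}

\subsection{Some questions}
One natural case lies between Remark~\ref{rem:ungraded} and Proposition~\ref{prop:quadric}. If $L$ is exact but the Maslov index does not vanish on $\pi_2(M,L)$, then $\CF^*(L,L)$ has no natural $\ZZ$-grading, and our truncation is unavailable.

\begin{question}
Does Theorem~\ref{thm:main} hold for all exact Lagrangians, with no condition on the Maslov index?
\end{question}

We also do not know whether Theorem~\ref{thm:main} reflects a stronger geometric statement.

\begin{question}
Under the hypotheses of Theorem~\ref{thm:main}, must $L_0$ and $L_0'$ be isotopic through invariant Lagrangians?
\end{question}

By Theorem~\ref{thm:main}, the quasi-isomorphism type of the freed Floer complex cannot detect a counterexample. For Theorem~\ref{thm:coeff}, the analogous question has a negative answer if one accepts the recent preprint~\cite{OAI}, which we do not use elsewhere. It gives a closed exact Lagrangian $L\subset T^*N$, diffeomorphic to a simply connected product of spheres $N$, which is not Hamiltonian isotopic to the zero section. The Lagrangians $L\times L$ and $N\times N$ are invariant under exchanging the factors, and for suitable gradings they are isomorphic in the Fukaya category~\cite{Abo}. An isotopy between them through invariant Lagrangians would restrict, on the fixed set, to a Lagrangian isotopy from $L$ to $N$. This would be Hamiltonian, since $H^1(L;\RR)=0$.

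\end{document}
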